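\documentclass[reqno]{amsart}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{propo}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\p}{\mathbb{P}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\oc}{{\mathcal O}}
\newcommand{\ls}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Linear systems through a cube number of points]
{On homogeneous linear systems of $\p^3$\\ through a cube number of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $q^3$ general points of $\p^3$ with equal multiplicity $m$
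impose the expected number of conditions on surfaces of degree $d$, for
all $q$, $m$ and $d$. This settles the Laface--Ugaglia conjecture for
these systems. We prove the same statement for $q^n$ points of $\p^n$,
with $n\geq 4$, provided that $m\geq 2n^3q$.
\end{abstract}
\maketitle

\section*{Introduction}

Fix $r$ general points of $\p^n$ and denote by $\ls_n(d,m^r)$ the linear
system of hypersurfaces of degree $d$ with multiplicity at least $m$ at
each of them. Counting coefficients and conditions gives a lower bound for
its dimension, and the system is {\em special} when this bound is not
attained.

In the plane special systems are described by the
Segre--Harbourne--Gimigliano--Hirschowitz conjecture. For equal
multiplicities it is known to hold whenever $r$ is a square, by work of
Ciliberto and Miranda, Evain and Ro\'e (see~\cite{cm,ev2,ro}). For $\p^3$
a conjecture was proposed by Laface and Ugaglia in~\cite{lu}, where it is
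used to predict that $\ls_3(d,m^r)$ is never special if $r\geq 10$. A
similar prediction in every dimension is due to Iarrobino~\cite{ia}. The
conjecture of~\cite{lu} has been proved for at most eight
points~\cite{dl}, for multiplicities at most five~\cite{bbcs}, and for
some further families with few points~\cite{bdp,ga}. The asymptotic
theorem of~\cite{ah} covers each fixed $m$ when $r$ is large with respect
to it. To our knowledge there was no value $r\geq 9$ for which the
dimension of $\ls_3(d,m^r)$ was known for all $d$ and $m$.

In this paper we determine it for all cubes. We show
(Theorem~\ref{main}) that
\[
\dim\ls_3(d,m^{q^3})=
\max\left\{0,\ \binom{d+3}{3}-q^3\binom{m+2}{3}\right\}-1
\]
for all positive integers $q$, $m$ and $d$. For $n\geq 4$, $q\geq2$ and
$m\geq 2n^3q$ we show (Theorem~\ref{higher}) that $\ls_n(d,m^{q^n})$ is
empty if
\[
d<qm+\frac{(n-1)q-n-1}{2},
\]
and that the points impose independent conditions in all the remaining
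degrees. The closest earlier result is Evain's theorem~\cite{ev1}, which
says that $\ls_n(d,m^{q^n})$ is empty for $d\leq qm$, apart from a few
small exceptions (see also~\cite{pa}). The recent theorem on maximal
Seshadri constants~\cite{oa,lu2} gives the threshold $d/m\sim r^{1/n}$ for
every large $r$. These results describe the threshold to first order, but
do not give the dimension in the degrees next to it, which are our
concern. Our method needs $r$ to be an $n$-th power and the multiplicities
to be equal, so it does not prove the conjecture of~\cite{lu} in general.

The main tool is the degeneration of $\p^n$ to the cone over a complete
intersection curve $\Gamma$ of hypersurfaces of degree $q$. This
degeneration is standard, and a flag of such hypersurfaces is also the
starting point of~\cite{oa,lu2}. Placing all the points on $\Gamma$, as
Nagata did in the plane~\cite{na}, easily settles the high degrees, but
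leaves some unwanted sections in the critical ones. To remove them we move
a suitable number of points off $\Gamma$, an idea related to the
differential Horace method of~\cite{ah}. For $n=3$ the resulting problem
can be solved exactly, and it reduces to interpolation at {\em simple}
points of a plane.

Section~1 fixes the notation and contains two elementary lemmas. The
degeneration to the cone is described in Section~2. In Section~3 we reduce
the critical degrees in $\p^3$ to a problem on polynomials, which is
treated in Section~4. The theorem for $\p^3$ is proved in Section~5 and
the one for $\p^n$ in Section~6. Section~7 is devoted to examples.

\section{Preliminaries}

We work over $\co$. For $\ls=\ls_n(d,m^r)$ we denote by $h^0(\ls)$ the
dimension of the underlying vector space of forms, and we put
\[
\chi(\ls)=\binom{d+n}{n}-r\binom{m+n-1}{n}.
\]
Thus $\dim\ls=h^0(\ls)-1$ and $h^0(\ls)\geq\max\{0,\chi(\ls)\}$.

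\begin{defi}
The system $\ls$ is {\em special} if $h^0(\ls)>\max\{0,\chi(\ls)\}$. The
points impose {\em independent conditions} if $h^0(\ls)=\chi(\ls)$.
\end{defi}

By semicontinuity, any choice of $r$ distinct points gives an upper bound
for $h^0(\ls)$. On a curve the interpolation problem has the following
well known answer.

\begin{lemma}\label{wronski}
Let $W$ be a vector space of sections of a line bundle on a smooth
irreducible projective curve, and let $w=\dim W$.
\begin{itemize}
\item[(i)] At a general point, $W$ has a basis whose elements vanish to
orders $0,1,\ldots,w-1$.
\item[(ii)] Given integers $\mu_i\geq 0$ and general points $p_i$, the
sections of $W$ vanishing to order at least $\mu_i$ at each $p_i$ form a
space of dimension $\max\{0,w-\sum\mu_i\}$.
\end{itemize}
\end{lemma}
\begin{proof}
In characteristic zero the Wronskian of a basis of $W$ is not identically
zero, which gives (i). Part (ii) follows by adding one point at a time.
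\end{proof}

\begin{lemma}\label{few}
Let $F(u,z)=\sum_{i=1}^N c_i(u)z^{a_i}$, where the $a_i\geq0$ are distinct
integers and the $c_i$ are power series. If $F$ has multiplicity at least
$\mu$ at $(0,1)$, then each $c_i$ vanishes to order at least $\mu-N+1$ at
$u=0$.
\end{lemma}
\begin{proof}
Let $k\leq\mu-N$ and let $\sum c_{ik}z^{a_i}$ be the coefficient of $u^k$
in $F$. It vanishes to order at least $N$ at $z=1$. Applying the powers of
$z\,d/dz$ we get $\sum_i c_{ik}a_i^j=0$ for $0\leq j<N$. This is a
Vandermonde system, so all the $c_{ik}$ are zero.
\end{proof}

\begin{notation}
From now on $n\geq 3$, $q\geq 2$, $m\geq1$, $r=q^n$ and
$\ls=\ls_n(d,m^r)$. We write
\[
d=qm+e,\hspace{8mm}\sigma=(n-1)q-n-1,
\]
where $e$ is an integer of any sign. Let $S=\co[X_0,\ldots,X_n]$, let
$f_1,\ldots,f_{n-1}$ be general forms of degree $q$ and let $\Gamma$ be
the smooth irreducible curve they define. We put
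$R=S/(f_1,\ldots,f_{n-1})$ and $h(k)=\dim R_k$.
\end{notation}

Since $\Gamma$ is a complete intersection, $R_k=H^0(\oc_\Gamma(k))$ for
every $k\in\z$. Moreover $\Gamma$ has degree $q^{n-1}$ and canonical sheaf
$\oc_\Gamma(\sigma)$, so that the Riemann--Roch formula reads
\begin{equation}\label{rr}
h(k)=q^{n-1}\left(k-\frac{\sigma}{2}\right)+h(\sigma-k).
\end{equation}

\section{The cone over a complete intersection curve}

Let $y=(y_1,\ldots,y_{n-1})$ be new variables and consider the space
\[
V=\bigoplus_{\beta\in\z_{\geq0}^{n-1}}R_{d-q|\beta|}\,y^\beta ,
\]
where $|\beta|=\sum\beta_i$. By setting $X_0=1$ we regard its elements
$s=\sum s_\beta y^\beta$ as functions on $\Gamma_0\times\co^{n-1}$, where
$\Gamma_0=\Gamma\cap\{X_0\neq0\}$.

\begin{defi}
The {\em depth} of $\beta$ is the integer $l=m-|\beta|$.
\end{defi}

If $\beta$ has depth $l$, then $s_\beta\in R_{e+ql}$. A function $s$ has
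multiplicity at least $m$ at $(p,0)$ if and only if every $s_\beta$ of
depth $l\geq1$ vanishes to order at least $l$ at $p$.

\begin{propo}\label{cone}
We have $\dim V=\binom{d+n}{n}$. If $p_1,\ldots,p_r\in\Gamma_0$ are
distinct points and $t_1,\ldots,t_r\in\co^{n-1}$ are arbitrary, then
$h^0(\ls)$ is at most the dimension of the space of those $s\in V$ which
have multiplicity at least $m$ at every $(p_i,t_i)$.
\end{propo}
\begin{proof}
The Hilbert series of $R$ is that of $S$ multiplied by $(1-z^q)^{n-1}$,
hence $\dim V=\dim S_d$. Choose linear liftings $R_k\to S_k$, denoted by
$s\mapsto\tilde s$. For $\eps\neq0$ the map
\[
V\longrightarrow S_d,\hspace{8mm}
s\longmapsto F_\eps=\sum_\beta\eps^{-|\beta|}\,\tilde s_\beta f^\beta
\]
is surjective, by induction on $d$, and so it is an isomorphism.

Put $X_0=1$. Near $p_i$ we have analytic coordinates
$(u,f_1,\ldots,f_{n-1})$ on $\p^n$, where $u$ restricts to a local
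parameter of $\Gamma$ at $p_i$. Let $p_i(\eps)$ be the point with
coordinates $(0,\eps t_i)$. After the substitution $f=\eps y$ this point
becomes $(0,t_i)$, and
\[
F_\eps=\sum_\beta\tilde s_\beta(u,\eps y)\,y^\beta .
\]
The right side is holomorphic in $\eps$ and equals $s$ for $\eps=0$. Hence
the matrix of the multiplicity conditions at the points $p_i(\eps)$
extends holomorphically to $\eps=0$, where it gives the conditions on $V$
at the points $(p_i,t_i)$. Its rank for small $\eps\neq0$ is at least its
rank for $\eps=0$.
\end{proof}

Since $\binom{m+n-1}{n}=\sum_{|\beta|<m}(m-|\beta|)$, we also obtain
\begin{equation}\label{chi}
\chi(\ls)=\sum_\beta\bigl(h(e+ql)-r\max\{0,l\}\bigr),
\end{equation}
where $l$ is the depth of $\beta$.

\begin{propo}\label{easy}
If $e\geq\sigma/2$, then the points impose independent conditions. If
$e<0$, then $\ls$ is empty.
\end{propo}
\begin{proof}
Take general points $p_i$ and $t_i=0$. By Proposition~\ref{cone} and
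Lemma~\ref{wronski}, $h^0(\ls)$ is at most the sum of the positive terms
in~\eqref{chi}. If $e\geq\sigma/2$, then~\eqref{rr} gives
$h(e+ql)\geq rl$, so no term is negative and $h^0(\ls)\leq\chi(\ls)$.

Now let $e<0$. A hypersurface of degree $q$ cuts on $\Gamma$ a divisor of
degree $r$, hence $h(k)\leq h(k-q)+r$ for all $k$. Since $h(e+ql)=0$ for
$l\leq0$, no term of~\eqref{chi} is positive.
\end{proof}

\section{The critical degrees in $\p^3$}

In this section and in the next one we take $n=3$, so that $\sigma=2q-4$.
In view of Proposition~\ref{easy} we assume that $0\leq e\leq q-3$. Let
\[
\delta=q-2-e,\hspace{6mm}K=q^2\delta,\hspace{6mm}
a=\binom{q-\delta+1}{3},\hspace{6mm}b=\binom{\delta+1}{3}.
\]
Then $1\leq\delta\leq q-2$ and $9\leq K<r$. As $R_k=S_k$ for $k<q$, we
have $h(e)=a$ and $h(\sigma-e-q)=h(\delta-2)=b$. Formula~\eqref{rr} gives
\begin{equation}\label{rows}
h(e+q)=r-K+b,\hspace{8mm}h(e+ql)=rl-K\hspace{3mm}\textrm{for } l\geq2,
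\end{equation}
while $h(e+ql)=0$ for $l<0$. There are $m-l+1$ exponents of depth $l$, so
that~\eqref{chi} becomes
\begin{equation}\label{chi3}
\chi(\ls)=(m+1)\nu-b,\hspace{8mm}\textrm{where}\hspace{3mm}
\nu=a+b-\frac{Km}{2}.
\end{equation}

We are going to keep $r-K$ points on $\Gamma$ and to move the other $K$.
Put
\[
w_0=a,\hspace{6mm}w_1=b,\hspace{6mm}w_l=K(l-1)\hspace{3mm}
\textrm{for } l\geq2.
\]
For $0\leq l\leq m$ let $U_l\subset\co[x,y_1,y_2]$ be the space of
polynomials which are homogeneous of degree $m-l$ in $y$ and have degree
less than $w_l$ in $x$. Let $U=U_0\oplus\cdots\oplus U_m$.

\begin{propo}\label{poly}
If $x_1,\ldots,x_K\in\co$ are distinct and $t_1,\ldots,t_K\in\co^2$ are
arbitrary, then $h^0(\ls)$ is at most the dimension of the space of those
$s\in U$ which have multiplicity at least $m$ at every $(x_i,t_i)$.
\end{propo}
\begin{proof}
We apply Proposition~\ref{cone}, choosing $r-K$ of the points of the form
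$(p_i,0)$, with $p_i$ general. They force each $s_\beta$ of depth $l$ to
lie in the subspace $W_l\subset R_{e+ql}$ of sections vanishing to order
at least $l$ at the $p_i$. By~\eqref{rows} and Lemma~\ref{wronski},
$\dim W_l=w_l$.

Let $p\in\Gamma_0$ be a further general point and let $u$ be a local
parameter at $p$. Each $W_l$ has a basis
$\varphi_{lj}=u^j+O(u^{j+1})$, with $0\leq j<w_l$. We place the other $K$
points at $(u,y)=(\eps x_i,t_i)$. In the coordinate $x=u/\eps$ they become
the points $(x_i,t_i)$, and the functions
$\eps^{-j}\varphi_{lj}(\eps x)y^\beta$ tend to the monomials $x^jy^\beta$
as $\eps\to0$. These monomials form a basis of $U$, and we conclude by
semicontinuity of the rank.
\end{proof}

\section{Reduction to simple points}

Put $k_1=\lfloor K/2\rfloor$ and $k_2=\lceil K/2\rceil$. From
$6b=\delta^3-\delta<K\leq3k_1$ we get
\begin{equation}\label{room}
2b+k_2\leq K,\hspace{8mm}b\leq k_2.
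\end{equation}
Let $P_1,P_2\in\co[x]$ be monic polynomials of degrees $k_1,k_2$ such that
$P=P_1P_2$ has distinct roots $x_1,\ldots,x_K$. Let $T\in\co[x]$ be prime
to $P_2$ and of degree less than $k_2$. We define
\[
D=P_2\frac{\partial}{\partial y_1}-T\frac{\partial}{\partial y_2},
\hspace{8mm}\lambda_1=P_1y_1,\hspace{8mm}\lambda_2=Ty_1+P_2y_2.
\]
The derivation $D$ is $\co[x]$-linear and satisfies $D\lambda_1=P$ and
$D\lambda_2=0$.

\begin{defi}
Let $N$ be the vector space of polynomials $G\in\co[x,y_1,y_2]$ such that
$P^{j+1}$ divides $D^jG$ for all $j\geq0$. For a monic polynomial
$g\in\co[x]$ of degree $b$ we put
\[
\Sigma(g)=\{(w,v)\in U_0\times U_1\ |\ gDw+v\in N\}.
\]
\end{defi}

The next lemma eliminates all the components of depth at least $2$.

\begin{lemma}\label{eliminate}
If $g$ is prime to $P$, then $h^0(\ls)\leq\dim\Sigma(g)$.
\end{lemma}
\begin{proof}
We apply Proposition~\ref{poly} with
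$t_i=g(x_i)\,(P_2(x_i),-T(x_i))$. Let $\Delta=gD$ and let
$\tau=\exp(\Delta)$, that is
\[
(\tau s)(x,y_1,y_2)=s(x,\,y_1+gP_2,\,y_2-gT).
\]
We denote by $(\tau s)_l$ the part of $\tau s$ of degree $m-l$ in $y$. A
polynomial $s$ has multiplicity at least $m$ at $(x_i,t_i)$ if and only if
$\tau s$ has multiplicity at least $m$ at $(x_i,0)$. This holds for all
$i$ if and only if
\begin{equation}\label{div}
P^l\textrm{ divides }(\tau s)_l\hspace{5mm}\textrm{for }1\leq l\leq m.
\end{equation}
The operator $\Delta$ raises the degree in $x$ by at most $b+k_2$.
By~\eqref{room} we have $w_l+b+k_2\leq w_{l+1}$ for every $l\geq1$. Hence
$\Delta U_l\subset U_{l+1}$ for $1\leq l<m$, and the space
$U'=U_1\oplus\cdots\oplus U_m$ is stable under $\tau$.

Let $s\in U$ satisfy~\eqref{div}. Write $s=w+s'$, with $w\in U_0$ and
$s'\in U'$. Let $v$ be the component of $s'$ in $U_1$ and let
$G=\Delta w+v$. For $1\leq l\leq m$ we have
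\[
(\tau s)_l=\frac{\Delta^lw}{l!}+(\tau s')_l
=\frac{\Delta^{l-1}G}{l!}+\rho_l,
\hspace{5mm}\textrm{where}\hspace{3mm}
\rho_l=(\tau s')_l-\frac{\Delta^{l-1}v}{l!}\in U_l.
\]
We prove by induction on $l$ that $\rho_l=0$ and that $P^l$ divides
$\Delta^{l-1}G$. For $l=1$ this follows from $(\tau s')_1=v$
and~\eqref{div}. Let $l\geq2$. Since $P^{l-1}$ divides $\Delta^{l-2}G$, it
also divides $\Delta^{l-1}G$, and then by~\eqref{div} it divides $\rho_l$.
But $\rho_l$ has degree less than $K(l-1)=\deg P^{l-1}$ in $x$. Therefore
$\rho_l=0$, and~\eqref{div} shows that $P^l$ divides $\Delta^{l-1}G$.

Now $\Delta^jG=g^jD^jG$, the polynomial $g$ is prime to $P$, and $D^jG=0$
for $j\geq m$. Thus $G\in N$, that is $(w,v)\in\Sigma(g)$. Finally the
linear map $s\mapsto(w,v)$ is injective on the solutions of~\eqref{div}:
if $w=v=0$, then $(\tau s')_l=\rho_l=0$ for all $l$, and so $s=0$.
\end{proof}

The space $\Sigma(g)$ is also defined when $g$ is not prime to $P$, and it
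is easiest to study in that case. For $0\leq j\leq m$ put
\begin{equation}\label{nj}
n_j=a+b-jk_1-(m-j)k_2,\hspace{8mm}A=\sum_{j=0}^m\max\{0,n_j\}.
\end{equation}

\begin{lemma}\label{simple}
There exist $P_1,P_2,T$ as above and a monic factor $g_0$ of $P_2$ of
degree $b$ such that $\dim\Sigma(g_0)\leq\max\{0,A-b\}$.
\end{lemma}
\begin{proof}
Consider the vector space
\[
\mathcal{C}=\Bigl\{\,\sum_{j=0}^m c_j(x)z^{m-j}\ \Big|\
\deg c_j<n_j\Bigr\}\subset\co[x,z],
\]
where $c_j=0$ if $n_j\leq0$. It has dimension $A$. Choose $b$ general
points $(\xi_i,z_i)\in\co^2$. The elements of $\mathcal{C}$ vanishing at
them form a space of dimension $\max\{0,A-b\}$. The $\xi_i$ are distinct
and the $z_i$ are non-zero. Put $g_0=\prod(x-\xi_i)$ and choose $P_1,P_2$
with $g_0$ dividing $P_2$, which is possible by~\eqref{room}. The values
of $T$ at the $k_2$ roots of $P_2$ can be prescribed arbitrarily. We take
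them non-zero and such that $T(\xi_i)=z_iP_1(\xi_i)$.

Let $(w,v)\in\Sigma(g_0)$. Since $P$ divides $g_0Dw+v$, the polynomial
$g_0$ divides $v$. The degree of $v$ in $x$ is less than $b$, so $v=0$.
Hence $F=g_0w$ satisfies $DF\in N$, which means that $P^j$ divides $D^jF$
for all $j\geq0$. Over the field $\co(x)$ we can write
\[
F=\sum_{j=0}^m c_j(x)\,\lambda_1^j\lambda_2^{m-j}.
\]
We claim that the $c_j$ are polynomials. Indeed
\[
\frac{D^jF}{P^j}=\sum_{i=j}^m\frac{i!}{(i-j)!}\,
c_i\,\lambda_1^{i-j}\lambda_2^{m-i}
\]
is a polynomial. If $c_{j+1},\ldots,c_m$ are polynomials, it follows that
$c_j\lambda_2^{m-j}$ is one too. Then so are $c_jT^{m-j}$ and
$c_jP_2^{m-j}$, and hence $c_j$, because $T$ and $P_2$ are coprime. The
claim follows by descending induction.

As polynomials in $x$, the forms $\lambda_1$ and $\lambda_2$ have leading
terms $y_1x^{k_1}$ and $y_2x^{k_2}$. The leading terms of the summands of
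$F$ involve distinct monomials in $y$ and cannot cancel. Since $F$ has
degree less than $a+b$ in $x$, we get $\deg c_j<n_j$. Thus
$C=\sum c_j(x)z^{m-j}$ belongs to $\mathcal{C}$. Finally
$g_0(\xi_i)=P_2(\xi_i)=0$, so that
\[
0=F(\xi_i,y_1,y_2)=\bigl(P_1(\xi_i)y_1\bigr)^m\,C(\xi_i,z_i).
\]
Therefore $(w,v)\mapsto C$ embeds $\Sigma(g_0)$ in the space of elements
of $\mathcal{C}$ vanishing at the $b$ chosen points.
\end{proof}

\begin{coro}\label{bound}
We have $h^0(\ls)\leq\max\{0,A-b\}$.
\end{coro}
\begin{proof}
Fix $P_1,P_2,T$ as in Lemma~\ref{simple}. The space $N$ does not depend on
$g$, so $\Sigma(g)$ is the kernel of a linear map whose entries are
polynomial in the coefficients of $g$. A general monic $g$ of degree $b$
is therefore prime to $P$ and satisfies
$\dim\Sigma(g)\leq\dim\Sigma(g_0)$. Now apply Lemma~\ref{eliminate}.
\end{proof}

\section{Homogeneous linear systems of $\p^3$}

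Let us keep for a moment the notation of Sections 3 and 4. Comparing
\eqref{chi3} with~\eqref{nj} we find
\begin{equation}\label{parity}
n_j=\left\{
\begin{array}{ll}
\nu & \textrm{if $K$ is even},\\
\nu+j-m/2 & \textrm{if $K$ is odd}.
\end{array}\right.
\end{equation}
In both cases $\sum n_j-b=\chi(\ls)$. So Corollary~\ref{bound} gives the
expected value unless the $n_j$ change sign. This last case is controlled
by an arithmetic lemma.

\begin{lemma}\label{arith}
If $|\nu|<m/2$, then $\nu=0$ and $\delta\geq m+1$.
\end{lemma}
\begin{proof}
From $6a=(q-\delta)^3-(q-\delta)$ and $6b=\delta^3-\delta$ we obtain
$6\nu=qI$, where $I$ is the integer
\[
I=q^2-1-3\delta(q-\delta)-3q\delta m.
\]
The hypothesis says that $q|I|<3m$. Suppose that $I\neq0$. Then $3m=q+k$
for some integer $k\geq1$, and $I<q^2-3qm=-qk$. Hence
$q|I|>q^2k\geq q+k=3m$, a contradiction.

Thus $I=0$, which means that $q$ is a root of
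$Z^2-3\delta(m+1)Z+3\delta^2-1$. The other root $q'$ is an integer, and it
is positive because $qq'=3\delta^2-1$. From $(q-1)(q'-1)\geq0$ we get
\[
3\delta(m+1)=q+q'\leq qq'+1=3\delta^2.\qedhere
\]
\end{proof}

\begin{teo}\label{main}
The system $\ls_3(d,m^{q^3})$ is non-special for all positive integers
$q$, $m$ and $d$.
\end{teo}
\begin{proof}
The case $q=1$ is clear. By Proposition~\ref{easy} we may assume that
$0\leq e\leq q-3$, so that Corollary~\ref{bound} applies. If $n_j\geq0$
for all $j$, then $A-b=\chi(\ls)$ and we are done. If $n_j\leq0$ for all
$j$, then $A=0$ and $\ls$ is empty.

In the remaining case~\eqref{parity} shows that $K$ is odd and
$|\nu|<m/2$. By Lemma~\ref{arith} we have $n_j=j-m/2$, so that $m$ is
even, and $\delta\geq m+1$. Therefore
\[
A=1+2+\cdots+\frac{m}{2}=\frac{m(m+2)}{8}\leq\binom{m+2}{3}
\leq\binom{\delta+1}{3}=b,
\]
and $\ls$ is again empty.
\end{proof}

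\begin{remark}
According to \cite[Conjecture 4.1]{lu}, a Cremona reduced system is
special exactly when either a line through two of the points or a quadric
through nine of them satisfies a certain inequality. For a homogeneous
system these inequalities are $d-2m\leq-2$ and $2(d+1)^2<9m(m+1)$. If
$\ls_3(d,m^{q^3})$ is non-empty, then $d\geq qm$ by
Proposition~\ref{easy}. So the first inequality fails for $q\geq2$, and
the second one fails for $q\geq3$, that is, whenever there are at least
nine points. Hence Theorem~\ref{main} is precisely what the conjecture
asserts for these systems.
\end{remark}

\begin{coro}\label{initial}
Let $q\geq2$ and $3qm\geq(q-1)(q-2)$. The least degree of a surface with
multiplicity $m$ at $q^3$ general points is $qm+q-2$.
\end{coro}
\begin{proof}
In degree $qm+q-2$ we have $\chi=(m+1)(q^3-q)/6>0$. In degree $qm+q-3$ the
system is empty: for $q=2$ use Proposition~\ref{easy}, while for $q\geq3$
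we have $\delta=1$, $b=0$ and $\nu=\binom{q}{3}-q^2m/2\leq0$, so that
$\chi\leq0$.
\end{proof}

\begin{coro}
Let $J\subset S=\co[X_0,\ldots,X_3]$ be the ideal generated by the $k$-th
powers of $q^3$ general linear forms. For every $d\geq k$,
\[
\dim(S/J)_d=\max\left\{0,\ \binom{d+3}{3}-q^3\binom{d-k+3}{3}\right\}.
\]
\end{coro}
\begin{proof}
By the duality of Emsalem and Iarrobino~\cite{ei}, $\dim(S/J)_d$ equals
$h^0(\ls_3(d,m^{q^3}))$ with $m=d-k+1$.
\end{proof}

\section{Higher dimensions}

For $n\geq4$ more of the spaces $R_{e+ql}$ come from special line bundles
on $\Gamma$, and the elimination of Section 4 is not available. When $m$
is large it is enough to move fewer points off the curve.

\begin{teo}\label{higher}
Let $n\geq4$, $q\geq2$ and $m\geq2n^3q$. The system $\ls_n(d,m^{q^n})$ is
empty if $d<qm+\sigma/2$, and the points impose independent conditions if
$d\geq qm+\sigma/2$. In particular it is never special.
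\end{teo}
\begin{proof}
By Proposition~\ref{easy} it is enough to prove that $\ls$ is empty when
$e$ is the largest integer less than $\sigma/2$. Since $\sigma\geq1$, we
have $0\leq e<\sigma$. The integer $K=q^{n-1}(\sigma/2-e)$ satisfies
$q^{n-1}/2\leq K\leq q^{n-1}$.

We call a depth $l$ {\em low} if $0\leq e+ql\leq\sigma$ and {\em high} if
$e+ql>\sigma$. For any other depth $R_{e+ql}=0$. The low depths are
consecutive integers and include $0$. Their number $\Lambda$ satisfies
$\Lambda\leq\lfloor\sigma/q\rfloor+1\leq n-1$. A high depth is positive,
and for it~\eqref{rr} gives $h(e+ql)=rl-K$.

Observe that $K\geq(n-1)\Lambda$. For $q\geq3$ this follows from
$3^{n-1}/2\geq(n-1)^2$. For $q=2$ we have
$\Lambda\leq\lfloor(n-1)/2\rfloor$ and
$(n-1)\lfloor(n-1)/2\rfloor\leq2^{n-2}$. Hence
\begin{equation}\label{kappa}
\kappa:=\left\lfloor\frac{K}{(n-1)\Lambda}\right\rfloor
\geq\frac{K}{2(n-1)\Lambda}\geq\frac{q^{n-1}}{4(n-1)^2}.
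\end{equation}
Let $\one_1,\ldots,\one_{n-1}$ be the standard basis of $\co^{n-1}$. We
apply Proposition~\ref{cone} with general points of $\Gamma_0$. For each
$i$ we give the vector $\one_i$ to $\kappa$ of the points, and we give the
zero vector to all the remaining ones. Let $s\in V$ have multiplicity at
least $m$ at the $r$ resulting points. We have to show that $s=0$.

Let $\beta$ have depth $l$ and let $(p,\one_i)$ be one of the points, with
local parameter $u$ at $p$. Put $\beta'=\beta-\beta_i\one_i$ and
\[
F(u,z)=\sum_{j\geq0}s_{\beta'+j\one_i}(u)\,z^j.
\]
Then $F(u,y_i)$ is the coefficient of $y^{\beta'}$ in $s$, viewed as a
polynomial in the variables other than $y_i$. These variables vanish at
the point, so $F$ has multiplicity at least $m-|\beta'|=l+\beta_i$ at
$(0,1)$.

We first prove, by induction on $l$, that $s_\beta=0$ if $l$ is high. The
derivative $\partial^{\beta_i}F/\partial z^{\beta_i}$ has multiplicity at
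least $l$ at $(0,1)$. Its constant term in $z$ is $\beta_i!\,s_\beta$. The
other terms come from depths smaller than $l$, one for each depth, and by
induction only the low depths can contribute. So there are at most
$\Lambda+1$ terms, and by Lemma~\ref{few} the section $s_\beta$ vanishes
to order at least $l-\Lambda$ at $p$. At the points with zero vector it
vanishes to order at least $l$. The sum of these orders is
\[
rl-(n-1)\kappa\Lambda\geq rl-K=h(e+ql),
\]
and Lemma~\ref{wronski} gives $s_\beta=0$.

Now let $l$ be low, so that $l\geq-(\Lambda-1)$. By the previous step $F$
has at most $\Lambda$ terms. By Lemma~\ref{few}, $s_\beta$ vanishes to
order at least $l+\beta_i-\Lambda+1$ at each of the $\kappa$ points with
vector $\one_i$. Since $|\beta|=m-l$, the sum of these numbers over all
$(n-1)\kappa$ points is
\[
\kappa\bigl(m+(n-2)l-(n-1)(\Lambda-1)\bigr)
\geq\kappa\bigl(m-(2n-3)(n-2)\bigr).
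\]
The hypothesis on $m$ gives $m-(2n-3)(n-2)\geq2(n-1)^3q$. Hence
by~\eqref{kappa} the sum is at least $(n-1)q^n/2$. On the other hand
\[
h(e+ql)\leq h(\sigma)=\frac{q^{n-1}\sigma}{2}+1\leq\frac{(n-1)q^n}{2}.
\]
By Lemma~\ref{wronski} we have $s_\beta=0$ in this case too.
\end{proof}

\section{Examples}

The following examples illustrate the cases met in the proofs.

\begin{example}
Consider $\ls=\ls_3(4m+1,m^{64})$, for which $q=4$ and $e=\delta=1$. If
all the points lie on $\Gamma$, the system contains the $4(m+1)$
independent forms $X_if_1^jf_2^{m-j}$, so this specialization alone is not
enough. Here $K=16$, $a=4$ and $b=0$, and all the $n_j$ are equal to
$4-8m$. Moving $16$ points off the curve therefore shows that $\ls$ is
empty for every $m\geq1$. By Corollary~\ref{initial} the first non-empty
system has degree $4m+2$.
\end{example}

\begin{example}
Consider $\ls=\ls_3(596,9^{216000})$, for which $q=60$ and $\delta=2$.
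There are $35\,641\,099$ coefficients and $35\,640\,000$ conditions. We
have $K=7200$, $b=1$ and $n_j=110$ for $0\leq j\leq9$. The problem reduces
to imposing one simple point on a space of dimension $1100$, and
$\dim\ls=1098$.
\end{example}

\begin{example}
The last case in the proof of Theorem~\ref{main} does occur. For $q=649$,
$\delta=75$ and $m=2$ the number $K$ is odd, $\nu=0$ and
$(n_0,n_1,n_2)=(-1,0,1)$. Thus $A=1$, while $b=70300$, and the system,
which has degree $1870$, is empty.
\end{example}

\begin{example}
Let $n=4$ and $q=3$, so that $\sigma=4$. By Theorem~\ref{higher}, for
every $m\geq384$ the least degree of a hypersurface of $\p^4$ with
multiplicity $m$ at $81$ general points is $3m+2$, and in this degree the
conditions are already independent.
\end{example}

\end{document}
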